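\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[Damped wave-type MHD equations: a short proof]
{A short proof of stability and decay for the 2D damped wave-type MHD
equations near a background magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Fei, Lin, Wu and Zu showed that a weak background magnetic field
stabilizes the 2D damped wave-type MHD equations with only vertical velocity
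damping, and obtained decay rates. We give a short, self-contained proof of
both results. Testing the induction equation with a material derivative
replaces their chain of nonlinear cancellations by one commutator. The
resulting linear estimate, summed in one time-weighted energy, gives existence,
stability and all the decay rates, and it also gives uniqueness. The proof covers
every field strength $0<\alpha<\sqrt{\eta/\gamma}$, and this range is sharp.
\end{abstract}

\maketitle

\section{Introduction}

In incompressible magnetohydrodynamics (MHD) the magnetic field $B$ usually
solves a parabolic equation. If the displacement current is kept in Maxwell's
equations, it solves a damped wave equation instead; see \cite{JWX,MNO}. We
consider this model on $\R^2$, for an inviscid fluid whose velocity
$u=(u_1,u_2)$ is damped in its second component:
\begin{equation*}
\begin{cases}
\partial_tu+u\cdot\nabla u+\mu(0,u_2)+\nabla p=B\cdot\nabla B,\\
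\gamma\partial_{tt}B+\partial_tB+u\cdot\nabla B-\eta\Delta B=B\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot B=0.
\end{cases}
\end{equation*}
Here $p$ is the pressure and $\gamma,\mu,\eta>0$. The fluid at rest in the
uniform field $(0,\alpha)$, $\alpha>0$, is an equilibrium. Writing
$B=(0,\alpha)+b$ leads to
\begin{equation}\label{sys}
\begin{cases}
\partial_tu+u\cdot\nabla u+\mu(0,u_2)+\nabla p=\alpha\partial_2b+b\cdot\nabla b,\\
\gamma\partial_{tt}b+\partial_tb+u\cdot\nabla b-\eta\Delta b
 =\alpha\partial_2u+b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b,\partial_tb)|_{t=0}=(u_0,b_0,a_0).
\end{cases}
\end{equation}
By a global solution we mean one with
$(u,b,\partial_tb)\in L^\infty_{\rm loc}([0,\infty);H^3\times H^4\times H^3)$
and $\nabla p(t)\in L^2$.

For $\gamma=0$, stability of this equilibrium is due to Boardman, Lin and Wu
\cite{BLW}; see also Ji and Wu \cite{JiWu}. For $\gamma>0$ and a viscous fluid,
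well-posedness and the limit $\gamma\to0$ were studied by
Matsui--Nakasato--Ogawa \cite{MNO} and Ji--Wu--Xu \cite{JWX}, and decay by
Xie--Yu \cite{XY}. Stability and decay for \eqref{sys}, with $\alpha$ small,
were proved by Chen, Fei, Lin, Wu and Zu \cite{CFLWZ}. We know of no other
proof.

The difficulty in \eqref{sys} is an apparent loss of one derivative. To bound
$u$ in $H^3$ one needs $\nabla b\in H^3$, and to get this from the wave
equation one seems to need $\nabla u\in H^3$. In \cite{CFLWZ} the loss is
removed by substituting the velocity equation, the induction equation, and the
velocity equation again into the worst integral. This is done separately for
derivatives of order $0$, $2$ and $3$, and decay is then derived from four
time-weighted functionals. Our purpose is to obtain the same theorems from one
linear estimate and one weighted functional.

\begin{Thm}\label{Thm1}
Let $\gamma,\mu,\eta>0$ and $0<\alpha<\sqrt{\eta/\gamma}$. There are
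$\epsilon_0,C>0$, depending only on these four numbers, with the following
property. If $u_0,b_0,a_0$ are divergence-free and
\[
\|u_0\|_{H^3}+\|b_0\|_{H^4}+\|a_0\|_{H^3}\le\epsilon\le\epsilon_0,
\]
then \eqref{sys} has a unique global solution, and for all $t\ge0$
\begin{equation}\label{stab}
\|(u,b,\nabla b,\partial_tb)(t)\|_{H^3}^2
+\int_0^t\Big(\|(u_2,\nabla b,\partial_\tau b)\|_{H^3}^2
+\|\nabla u\|_{H^2}^2\Big)\,d\tau\le C\epsilon^2 .
\end{equation}
\end{Thm}

Let $\Lambda=(-\Delta)^{1/2}$. The additional norm in the decay theorem need
not be small.

\begin{Thm}\label{Thm2}
In the setting of Theorem \ref{Thm1}, assume also that
$N=\|\Lambda^{-1}(u_0,b_0,a_0)\|_{L^2}$ is finite. Then for $k=0,1,2,3$ and
$t\ge0$,
\begin{equation}\label{decay}
\|\nabla^ku(t)\|_{H^{3-k}}+\|\nabla^kb(t)\|_{H^{4-k}}
+\|\nabla^k\partial_tb(t)\|_{H^{3-k}}
\le C(\epsilon+N)(1+t)^{-\frac{k+1}2}.
\end{equation}
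\end{Thm}

\begin{Rem}
(i) These statements contain Theorems 1.1 and 1.2 of \cite{CFLWZ}. There
$\alpha$ is sufficiently small, and the rate for $k=3$ is stated for $u_2$ and
$b_2$ only, with the details of its proof omitted.

(ii) In \cite{CFLWZ} the smallness threshold is written
$\epsilon(\gamma,\mu,\eta)$ and $C$ is called universal. However, the constants
of that paper may depend on $\alpha$ (end of its Section 1), and $\epsilon$ is
chosen in terms of them (its Section 3.3). Thus $\alpha$ is fixed first, there
as here, and we claim no uniformity as $\alpha\to0$. Proposition \ref{sharp}
shows that the statement with $\epsilon$ and $C$ both independent of $\alpha$
is false, and that Theorem \ref{Thm1} fails for $\alpha\ge\sqrt{\eta/\gamma}$.
\end{Rem}

The proof rests on two observations. First, put $D=\partial_t+u\cdot\nabla$ and
$L=B\cdot\nabla$, and let $(v,h)$ be a spatial derivative of $(u,b)$. We test
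the wave equation with $Dh$ rather than $\partial_th$, and the velocity equation
with $Lh$. The two terms that contain derivatives of $v$ then combine into
\begin{equation}\label{null}
\ip{Dv}{Lh}-\ip{Lv}{Dh}=\ddt\ip{v}{Lh}-\ip{v}{[D,L]h}.
\end{equation}
The commutator of two vector fields has order one, so no derivative is lost.
This does not use any equation for the coefficients $u$ and $B$. The same
estimate therefore applies to all derivatives, to approximate solutions, to
differences of solutions and to $\Lambda^{-1}(u,b)$.

Second, in two dimensions the product inequalities that we need remain true
when each derivative is given a weight of size $\sqrt{1+t}$. Stability can thus
be proved directly in the weighted norm. All the rates in \eqref{decay} then
follow from the single bound $\int_0^\infty\|(u,b)\|_{L^2}^2\,dt<\infty$.

Several ingredients come from earlier work. The cancellation expressed by
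\eqref{null} was discovered, in expanded form, in \cite{CFLWZ}: our functional
\eqref{E}, with $\theta=2\gamma$ and without its $v_2$ term, is the one reached
there. That paper also uses the cross term of Lemma \ref{cross}, which is of
Shizuta--Kawashima type \cite{SK}, and the $\dot H^{-1}$ energy, in the spirit
of Guo and Wang \cite{GW}. Vector field multipliers for wave equations are
classical. Placing time weights inside one Lyapunov functional follows H\'erau
\cite{H} and Crin-Barat--Shou--Zuazua \cite{CSZ}, and the regularization follows
\cite[Chapter 3]{MB}. For shear flows, \eqref{sys} reduces to the
Moore--Gibson--Thompson equation. The condition $\gamma\alpha^2<\eta$ is its
known stability condition \cite{KLM}, and our choice of $\theta$ is modeled on
the energy method for that equation.

Section \ref{Key} contains the linear estimate. Theorems \ref{Thm1} and
\ref{Thm2} are proved in Sections \ref{Sta} and \ref{Dec}. Section \ref{Alp},
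which is not used in these proofs, concerns the role of $\alpha$.

We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of
$L^2(\R^2)$, and $\|\cdot\|_\infty$ for the $L^\infty$ norm. In Sections
\ref{Key}--\ref{Dec}, constants $c,C>0$ depend only on
$\gamma,\mu,\eta,\alpha$, and $A\simeq A'$ means $cA\le A'\le CA$.

\section{A key linear estimate}\label{Key}

We include a mollifier from the start, so that the estimate will also construct
the solution. Fix a radial $\chi\in C_c^\infty(\{|\xi|<1\})$ with
$0\le\chi\le1$ and $\chi(0)=1$. Let $J$ be either $\Id$ or the Fourier
multiplier $J_n$ with symbol $\chi(\xi/n)$. No constant will depend on this
choice. Let $\PP$ be the Leray projection. For divergence-free fields $w,v,h$,
set
\[
T_wh=\PP J(w\cdot\nabla Jh),\qquad Mv=\mu\,\PP(0,v_2).
\]
Then $\ip{Mv}{h}=\mu\ip{v_2}{h_2}$ and, for
$\partial\in\{\partial_t,\partial_1,\partial_2\}$,
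\begin{equation}\label{T}
\ip{T_wv}{h}=-\ip{v}{T_wh},\qquad
\|T_wh\|\le\|w\|_\infty\|\nabla h\|,\qquad
[\partial,T_w]=T_{\partial w}.
\end{equation}
Given divergence-free coefficients $u,b$, we write from now on
\[
D=\partial_t+T_u,\qquad L=\alpha\partial_2+T_b,\qquad
\rho=\|(\nabla u,\nabla b,u_t,b_t)\|_\infty .
\]
Identity \eqref{null} holds for these operators, because $T_u$ and $L$ are
skew-symmetric. Consider the linear system
\begin{equation}\label{lin}
\begin{cases}
Dv+Mv-Lh=f,\\
\gamma h_{tt}+Dh-\eta\Delta h-Lv=g.
\end{cases}
\end{equation}
Fix $\theta$ with $\gamma<\theta<\eta/\alpha^2$, say the midpoint, and define
\begin{equation}\label{E}
\begin{split}
E[v,h]={}&\|v+\theta Lh\|^2+\|h+\gamma h_t\|^2
+\theta\big(\eta\|\nabla h\|^2-\theta\|Lh\|^2\big)\\
&+\gamma(\theta-\gamma)\|h_t\|^2+\theta\mu\|v_2\|^2
+2\theta\gamma\ip{h_t}{T_uh}.
\end{split}
\end{equation}

\begin{Prop}\label{key}
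There is $\delta_0\in(0,1]$ such that the following holds. Let $u,b,v,h,h_t$ be
divergence-free fields in $L^\infty(0,t_0;H^3)\cap W^{1,\infty}(0,t_0;H^2)$.
If $\|(u,b)\|_\infty\le\delta_0$ and \eqref{lin} holds, then
$E=E[v,h]\simeq\|(v,h,\nabla h,h_t)\|^2$, and for almost every $t$
\begin{equation}\label{keyineq}
E'+c\|(v_2,\nabla h,h_t)\|^2\le C\rho^2E+C\|(f,g)\|\sqrt E .
\end{equation}
\end{Prop}

We first check that $\PP$ and $J$ do not raise the order of the commutator.

\begin{Lem}\label{comm}
For divergence-free $w,z\in W^{1,\infty}$ and $v,h\in H^2$,
\begin{gather}
\|(\Id-\PP)(w\cdot\nabla v)\|\le\|\nabla w\|_\infty\|v\|,\label{press}\\
\|[T_w,T_z]h\|\le C\big(\|\nabla w\|_\infty\|z\|_\infty
+\|w\|_\infty\|\nabla z\|_\infty\big)\|\nabla h\|.\label{TT}
\end{gather}
\end{Lem}

\begin{proof}
The field $w\cdot\nabla v-v\cdot\nabla w$ is divergence-free, which gives
\eqref{press}. If $K$ is the kernel of $J_n^2$, then
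\[
[J_n^2,w\cdot\nabla]v(x)=\int\nabla K(x-y)\cdot\big(w(y)-w(x)\big)\,v(y)\,dy,
\]
and $\int|x||\nabla K|\,dx$ does not depend on $n$. With Young's inequality and
\eqref{press} we obtain, for either choice of $J$,
\[
\|\PP J^2(w\cdot\nabla Jv)-w\cdot\nabla J^3v\|\le C\|\nabla w\|_\infty\|v\|.
\]
Hence $\ip{T_wv}{T_zh}=\ip{\PP J^2(w\cdot\nabla Jv)}{z\cdot\nabla Jh}$ differs
from $\ip{w\cdot\nabla J^3v}{z\cdot\nabla Jh}$ by at most
$C\|\nabla w\|_\infty\|z\|_\infty\|v\|\|\nabla h\|$. The same holds with $w$
and $z$ exchanged. Up to these two errors,
$\ip{v}{[T_w,T_z]h}=\ip{T_zv}{T_wh}-\ip{T_wv}{T_zh}$ equals
\[
\ip{J^3v}{[w\cdot\nabla,z\cdot\nabla]Jh}
=\ip{J^3v}{(w\cdot\nabla z-z\cdot\nabla w)\cdot\nabla Jh}.
\]
Now \eqref{TT} follows by duality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Testing \eqref{lin} with $(v,h)$ gives
\begin{equation}\label{first}
\frac12\ddt\Big(\|(v,h)\|^2+2\gamma\ip{h_t}{h}\Big)+\mu\|v_2\|^2
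+\eta\|\nabla h\|^2-\gamma\|h_t\|^2=\ip fv+\ip gh .
\end{equation}
Next we test \eqref{lin} with $(Lh+Mv,\,Dh)$. The left side is the sum of
$\|Mv\|^2-\|Lh\|^2+\|Dh\|^2$, the expression \eqref{null}, and the following
three terms, which we compute by \eqref{T}:
\begin{align*}
\ip{Dv}{Mv}&=\frac\mu2\ddt\|v_2\|^2+\ip{T_uv}{Mv},\\
\gamma\ip{h_{tt}}{Dh}&=\frac\gamma2\ddt\Big(\|h_t\|^2+2\ip{h_t}{T_uh}\Big)
 -\gamma\ip{h_t}{T_{u_t}h},\\
-\eta\ip{\Delta h}{Dh}&=\frac\eta2\ddt\|\nabla h\|^2
 +\eta\sum_i\ip{\partial_ih}{T_{\partial_iu}h}.
\end{align*}
Adding $\theta$ times the result to \eqref{first}, we get
\begin{equation}\label{ident}
\tfrac12E'+Q=\theta R+\ip{f}{v+\theta Lh+\theta Mv}+\ip{g}{h+\theta Dh},
\end{equation}
where
\begin{align*}
Q&=\mu\|v_2\|^2+\theta\|Mv\|^2+\big(\eta\|\nabla h\|^2-\theta\|Lh\|^2\big)
 +\big(\theta\|Dh\|^2-\gamma\|h_t\|^2\big),\\
R&=\ip{v}{[D,L]h}-\ip{T_uv}{Mv}+\gamma\ip{h_t}{T_{u_t}h}
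 -\eta\sum_i\ip{\partial_ih}{T_{\partial_iu}h}.
\end{align*}

By \eqref{T}, $\|Lh\|\le(\alpha+\delta_0)\|\nabla h\|$ and
$\|Dh-h_t\|=\|T_uh\|\le\delta_0\|\nabla h\|$. Since $\theta\alpha^2<\eta$ and
$\theta>\gamma$, for small $\delta_0$ we have
\[
E\simeq\|(v,h,\nabla h,h_t)\|^2,\qquad Q\ge c\|(v_2,\nabla h,h_t)\|^2 .
\]

It remains to bound $R$. We have
$[D,L]=T_{b_t}-\alpha T_{\partial_2u}+[T_u,T_b]$, so
$\|[D,L]h\|\le C\rho\|\nabla h\|$ by \eqref{T} and \eqref{TT}. Since
$\ip{u\cdot\nabla Jv_2}{Jv_2}=0$, \eqref{press} gives
\[
|\ip{T_uv}{Mv}|=\mu\,\big|\ip{((\Id-\PP)(u\cdot\nabla Jv))_2}{Jv_2}\big|
\le\mu\rho\|v\|\|v_2\| .
\]
The last two terms of $R$ are bounded by \eqref{T}. Altogether,
\begin{equation}\label{R}
|R|\le C\rho\,\|(v,\nabla h,h_t)\|\,\|(v_2,\nabla h)\|,
\end{equation}
and \eqref{keyineq} follows from \eqref{ident} by Young's inequality.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{Sta}

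We work with the system
\begin{equation}\label{app}
\begin{cases}
u_t+Mu-\alpha\partial_2b=F:=T_bb-T_uu,\\
\gamma b_{tt}+b_t-\eta\Delta b-\alpha\partial_2u=G:=T_bu-T_ub,
\end{cases}
\end{equation}
with data $J(u_0,b_0,a_0)$. For $J=\Id$ this is \eqref{sys}, because
$b\cdot\nabla u-u\cdot\nabla b$ is divergence-free. For $J=J_n$ it is an
ordinary differential equation for $(u,b,b_t)$ in the space of divergence-free
$L^2$ fields with Fourier support in $\{|\xi|\le n\}$, with bounded linear and
bilinear terms. It therefore has a smooth solution, which continues as long as
its $L^2$ norm stays bounded. Until we let $n\to\infty$, $(u,b)$ denotes this
solution.

\subsection{Dissipation of the velocity}
Proposition \ref{key} provides damping for $v_2$ but not for $v_1$. A cross
term supplies what is missing.

\begin{Lem}\label{cross}
Let $(v,h)$ be as in Proposition \ref{key}, with zero coefficients, so that
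$D=\partial_t$ and $L=\alpha\partial_2$. Then
$I=I[v,h]=\ip{v}{\partial_2(h+\gamma h_t)}$ satisfies
\[
I'+\frac\alpha2\|\nabla v\|^2\le C\|(v_2,\nabla h,h_t)\|_{H^1}^2+C\|(f,g)\|^2 .
\]
\end{Lem}

\begin{proof}
By \eqref{lin},
\[
I'=\ip{\alpha\partial_2h-Mv+f}{\partial_2(h+\gamma h_t)}
-\ip{\partial_2v}{\alpha\partial_2v+\eta\Delta h+g}.
\]
Apply Young's inequality, and note that $\|\partial_1v\|=\|\nabla v_2\|$
because $\nabla\cdot v=0$.
\end{proof}

\subsection{A priori estimate on the weighted energy}
Let $s=1+\sigma t$, where $\sigma\in(0,1]$ will be chosen below. Set
$\|\phi\|_{(m)}^2=\sum_{|\beta|\le m}s^{|\beta|}\|\partial^\beta\phi\|^2$ and
\[
X=\|(u,b,\nabla b,b_t)\|_{(3)},\qquad
Y^2=\|(u_2,\nabla b,b_t)\|_{(3)}^2+\|\nabla u\|_{(2)}^2 .
\]
Since $s\ge1$, we have $\|\phi\|_{H^m}\le\|\phi\|_{(m)}$ and
$\|\nabla\phi\|_{(2)}\le C\|\phi\|_{(3)}$. In particular,
\begin{equation}\label{XY}
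\|\nabla(u,b,\nabla b,b_t)\|_{(2)}\le CY,\qquad X^2\le\|(u,b)\|^2+CsY^2 .
\end{equation}
With $E_\beta=E[\partial^\beta u,\partial^\beta b]$ and
$I_\beta=I[\partial^\beta u,\partial^\beta b]$, define
\[
\cE=\sum_{|\beta|\le3}s^{|\beta|}E_\beta
+\kappa\sum_{|\beta|\le2}s^{|\beta|}I_\beta .
\]

\begin{Prop}\label{apriori}
There are $\kappa,\sigma,\delta>0$, depending only on
$\gamma,\mu,\eta,\alpha$, such that as long as $X\le\delta$,
\begin{equation}\label{lyap}
\cE\simeq X^2,\qquad \cE'+cY^2\le0,\qquad (s\cE)'\le C\|(u,b)\|^2 .
\end{equation}
\end{Prop}

\begin{proof}
The constants in this proof do not depend on $\sigma$ or $\delta$. We take
$\delta\le1$ so small that $X\le\delta$ implies $\|(u,b)\|_\infty\le\delta_0$.

\smallskip
\textbf{Step I. The nonlinear terms.} For $|\beta|+|\beta'|\le2$,
\[
s^{(|\beta|+|\beta'|+1)/2}\,\|\partial^\beta\phi\,\partial^{\beta'}\psi\|
\le C\|\phi\|_{(2)}\|\psi\|_{(2)} .
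\]
For $s=1$ this follows from $H^2\subset L^\infty$ and $H^1\subset L^4$. The
general case is the case $s=1$ applied to $\sqrt s\,\phi(\sqrt s\,x)$ and
$\sqrt s\,\psi(\sqrt s\,x)$. By Leibniz's rule, each term of
$[\partial^\beta,T_w]h$ has $|\beta|-1$ derivatives shared between $\nabla w$
and $\nabla Jh$. Hence, for $|\beta|\le3$,
\begin{equation}\label{prod}
\|T_wh\|_{(2)}\le C\|w\|_{(2)}\|\nabla h\|_{(2)},\qquad
s^{|\beta|/2}\|[\partial^\beta,T_w]h\|\le C\|\nabla w\|_{(2)}\|\nabla h\|_{(2)} .
\end{equation}
The first bound gives $\|(F,G)\|_{(2)}\le CXY$. Then $\|u_t\|_{H^2}\le CY$ by
\eqref{app}, and so $\rho\le CY$.

\smallskip
\textbf{Step II. The two linear estimates.} The pair $\partial^\beta(u,b)$
solves \eqref{lin} with coefficients $u,b$ and
\[
f=[\partial^\beta,T_b]b-[\partial^\beta,T_u]u,\qquad
g=[\partial^\beta,T_b]u-[\partial^\beta,T_u]b .
\]
By \eqref{prod}, $s^{|\beta|/2}\|(f,g)\|\le CY^2$. Proposition \ref{key} gives
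$\sum_{|\beta|\le3}s^{|\beta|}E_\beta\simeq X^2$ and
\begin{equation}\label{sumE}
\sum_{|\beta|\le3}s^{|\beta|}E_\beta'+c\|(u_2,\nabla b,b_t)\|_{(3)}^2
\le CY^2X^2+CY^2X.
\end{equation}
The same pair solves \eqref{lin} with zero coefficients and
$(f,g)=\partial^\beta(F,G)$. Lemma \ref{cross} gives
\begin{equation}\label{sumI}
\sum_{|\beta|\le2}s^{|\beta|}I_\beta'+\frac\alpha2\|\nabla u\|_{(2)}^2
\le C\|(u_2,\nabla b,b_t)\|_{(3)}^2+CX^2Y^2 .
\end{equation}

\smallskip
\textbf{Step III. Choice of the constants.} We have
$|I_\beta|\le C\|\partial^\beta u\|\|\partial^\beta\nabla(b,b_t)\|$, so
$\sum_{|\beta|\le2}s^{|\beta|}|I_\beta|\le CX^2$. Fix $\kappa\le1$ so small
that $\cE\simeq X^2$, and that $\kappa$ times the first term on the right of
\eqref{sumI} is at most half of the dissipation in \eqref{sumE}. The terms of
$\cE'$ in which a weight is differentiated have $|\beta|\ge1$ and carry the
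factor $\sigma|\beta|s^{|\beta|-1}$. Their sum is thus at most
$C\sigma\|\nabla(u,b,\nabla b,b_t)\|_{(2)}^2\le C\sigma Y^2$, by \eqref{XY}.
Therefore, for some $c_1>0$,
\[
\cE'+2c_1Y^2\le C(\sigma+\delta)Y^2 .
\]
For small $\sigma$ and $\delta$ we get $\cE'+c_1Y^2\le0$. By \eqref{XY} again,
\[
(s\cE)'\le\sigma\cE-c_1sY^2\le C\|(u,b)\|^2+(C\sigma-c_1)sY^2,
\]
and we decrease $\sigma$ so that $C\sigma\le c_1$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{Thm1}}\label{compl}
We have $X(0)\le C\epsilon$. As long as $X\le\delta$, \eqref{lyap} yields
\begin{equation}\label{global}
X(t)^2+\int_0^tY^2\,d\tau\le C_1\epsilon^2 .
\end{equation}
Choose $\epsilon_0$ with $C_1\epsilon_0^2\le\delta^2/4$. By continuity $X$
never reaches $\delta$. So the solution $(u^n,b^n)$ of \eqref{app} with $J=J_n$
is global, and it satisfies \eqref{lyap} and \eqref{global} for all $t$.

By \eqref{global} and \eqref{app}, the sequence $(u^n,b^n,b^n_t)$ is bounded in
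$L^\infty(0,\infty;H^3\times H^4\times H^3)$, and its time derivative is
bounded in $L^\infty(0,\infty;H^2)$. By the Rellich and Arzel\`a--Ascoli
theorems, a subsequence converges in $C([0,t_0];H^2_{\rm loc})$ for every
$t_0$, and hence weakly in $H^3\times H^4\times H^3$ at every time. Since
$\|(J_n-\Id)\phi\|_{H^2}\le Cn^{-1}\|\phi\|_{H^3}$, we can pass to the limit in
\eqref{app} against divergence-free test fields. The limit $(u,b)$ solves
\eqref{sys}. By weak lower semicontinuity and Fatou's lemma it satisfies
\eqref{global}, which implies \eqref{stab}.

Let $(\tilde u,\tilde b)$ be any other solution with the same data. By the
equations, both solutions have the regularity required in Proposition
\ref{key}. The difference $(v,h)=(u-\tilde u,b-\tilde b)$ solves \eqref{lin}
with $J=\Id$, coefficients $u,b$, and
\begin{equation}\label{diff}
f=T_h\tilde b-T_v\tilde u,\qquad g=T_h\tilde u-T_v\tilde b .
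\end{equation}
Thus $E'\le C(\rho^2+\|\nabla(\tilde u,\tilde b)\|_\infty)E$ and $E(0)=0$.
Gronwall's inequality gives $v=h=0$.\hfill$\square$

\section{Proof of Theorem \ref{Thm2}}\label{Dec}

Again $(u,b)$ denotes the global solution of \eqref{app} with $J=J_n$. In view
of the last inequality in \eqref{lyap}, only one more bound is needed.

\subsection{The negative Sobolev estimate}

\begin{Prop}\label{neg}
We have $\int_0^\infty\|(u,b)\|^2\,dt\le C(\epsilon+N)^2$.
\end{Prop}

\begin{proof}
Put $(f,g)=\Lambda^{-1}(F,G)$. Since $T_wz=\PP J\sum_i\partial_i(w_iJz)$, the
inequality $\|\phi\|_{L^4}^2\le C\|\phi\|\|\nabla\phi\|$ gives
\[
\|(f,g)\|\le C\|(u,b)\|\,\|\nabla(u,b)\|\le C\|(u,b)\|\,Y\le CY .
\]
The linear part of \eqref{app} is a Fourier multiplier that is bounded on
$\{|\xi|\le n\}$. So Duhamel's formula shows that $(v,h)=\Lambda^{-1}(u,b)$
and $h_t$ are $C^1$ in time with values in every $H^m$. The pair $(v,h)$ solves
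\eqref{lin} with zero coefficients. Let $E_*$ and $I_*$ be the corresponding
functionals. Since $\|\nabla v\|=\|u\|$ and
$\|\nabla(v_2,\nabla h,h_t)\|=\|(u_2,\nabla b,b_t)\|\le Y$, Proposition
\ref{key} and Lemma \ref{cross} give
\begin{align*}
E_*'+c\|(v_2,\nabla h,h_t)\|^2&\le C\|(u,b)\|\,Y\sqrt{E_*},\\
I_*'+\frac\alpha2\|u\|^2&\le C\|(v_2,\nabla h,h_t)\|^2+CY^2 .
\end{align*}
Moreover $|I_*|\le C\|v\|\|(b,b_t)\|\le C(E_*+\cE)$. For a small fixed
$\kappa_*>0$, the functional $\cG=E_*+\cE+\kappa_*I_*$ therefore satisfies
$\cG\simeq E_*+\cE$. Using $\cE'+cY^2\le0$ and $\|\nabla h\|=\|b\|$, we get,
for some $c_2>0$,
\[
\cG'+2c_2\|(u,b)\|^2\le C\|(u,b)\|\,Y\sqrt{\cG}\le c_2\|(u,b)\|^2+CY^2\cG .
\]
Now $\cG(0)\le C(\epsilon+N)^2$, and $\int_0^\infty Y^2dt\le C$ by
\eqref{global}. Gronwall's inequality finishes the proof.
\end{proof}

\subsection{The decay rates}
Integrating the last inequality in \eqref{lyap} and using Proposition
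\ref{neg}, we find $sX^2\le C(\epsilon+N)^2$. As $s\ge\sigma(1+t)$, this gives
\[
\|\nabla^j(u,b,\nabla b,b_t)(t)\|\le C(\epsilon+N)(1+t)^{-\frac{j+1}2},
\qquad j=0,1,2,3 .
\]
These bounds are uniform in $n$ and pass to the weak limit of Section
\ref{compl}. Summing over $k\le j\le3$ proves \eqref{decay}.\hfill$\square$

\section{The role of the field strength}\label{Alp}

\begin{Prop}\label{sharp}
Let $\gamma,\mu,\eta,\alpha,\epsilon,C_*>0$. Suppose that all divergence-free
data with $\|u_0\|_{H^3}+\|b_0\|_{H^4}+\|a_0\|_{H^3}\le\epsilon$ generate a
global solution of \eqref{sys} with
\begin{equation}\label{hyp}
\sup_{t\ge0}\|(u,b)\|_{H^3}^2+\alpha\int_0^\infty\|\partial_2u\|^2\,dt
\le C_*\epsilon^2 .
\end{equation}
Then $\gamma\alpha^2<\eta$. Moreover, there is $c_*=c_*(\gamma,\eta)>0$ such
that $C_*\ge c_*/\alpha$ if $\alpha\le c_*$.
\end{Prop}

\begin{proof}
Let $\gamma\lambda^3+\lambda^2+\eta\lambda+\alpha^2=0$ and
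$y(t)=\operatorname{Re}e^{\lambda t}$. The shear flow with velocity
$y\,(\cos x_2,0)$ and magnetic perturbation $\alpha^{-1}y'\,(\sin x_2,0)$
solves the equations in \eqref{sys}. To localize it, fix
$\varphi\in C_c^\infty$ with $\|\varphi\|=1$. For $\ell\ge1$ put
$\varphi_\ell=\ell^{-1}\varphi(\cdot/\ell)$ and
\[
u=Ay\,\nabla^\perp(\varphi_\ell\sin x_2),\qquad
b=-\frac{Ay'}{\alpha}\,\nabla^\perp(\varphi_\ell\cos x_2),\qquad
A=\frac{c_0\epsilon}{1+(|\lambda|+|\lambda|^2)/\alpha},
\]
where $\nabla^\perp=(\partial_2,-\partial_1)$. For a small absolute constant
$c_0$, the data of $(u,b)$ have size at most $\epsilon$. Let
$(\tilde u,\tilde b)$ be the solution with these data that satisfies
\eqref{hyp}.

Fix an interval $[0,t_0]$. In this paragraph constants may depend on everything
except $\ell$. The function $\varphi_\ell$ is $O(1/\ell)$ in $L^\infty$, and
its derivatives are $O(1/\ell)$ in $L^2\cap L^\infty$. Hence
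$\|(u,b)\|_\infty+\rho=O(1/\ell)$, and $(u,b)$ solves \eqref{app} with $J=\Id$
up to an error $O(1/\ell)$ in $L^2$. As in \eqref{diff}, the difference
$(v,h)=(u-\tilde u,b-\tilde b)$ solves \eqref{lin} with zero data and
$\|(f,g)\|\le C\|(v,h)\|+C/\ell$. The derivation of \eqref{ident} and \eqref{R}
is valid for all $\alpha,\theta>0$; take $\theta=1$. For large $m$ and $\ell$,
we have $W:=E+m\|(v,h)\|^2\simeq\|(v,h,\nabla h,h_t)\|^2$. Since
$\frac12\ddt\|v\|^2=\ip{Lh-Mv+f}{v}$, we obtain $W'\le CW+C\ell^{-2}$. So
$\|v\|\to0$ uniformly on $[0,t_0]$ as $\ell\to\infty$. By interpolation with
the $H^3$ bound, the same holds for $\|\partial_2v\|$.

Since $\|\partial_2u\|^2\to A^2y^2/2$ and $t_0$ is arbitrary, \eqref{hyp}
implies
\[
C_*\epsilon^2\ge\frac{\alpha A^2}2\int_0^\infty y^2\,dt .
\]
If $\gamma\alpha^2\ge\eta$, the Routh--Hurwitz criterion gives a root with
$\operatorname{Re}\lambda\ge0$, and the integral diverges. As $\alpha\to0$,
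there is a real root $\lambda=-\alpha^2/\eta+O(\alpha^4)$, for which the right
side is $(1+o(1))\,c_0^2\eta\epsilon^2/(4\alpha)$.
\end{proof}

\end{document}
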